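# Useful Call-by-Need Below the Bilinear Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** With useful sharing, open and strong call-by-need run in time bilinear in the size $|t|$ of the initial term and in the number $m$ of $\beta$-steps. We lower this bound to $O(|t|+m\sqrt{|t|})$, by making the search for redexes useful as well and by returning a more compact representation of the normal form. For evaluators that receive a function first and its arguments later, we prove that the exponent $1/2$ can be lowered if and only if the Online Matrix-Vector hypothesis is false.

## 1 Introduction

Counting $\beta$-steps is a sound way of measuring the time of $\lambda$-terms, up to a polynomial overhead. This paper asks how small the overhead can be when terms are open, or when evaluation goes under abstractions. We first recall where the known bounds come from.

*Call-by-Need.* Wadsworth's call-by-need (CbNeed) [15] evaluates an argument the first time it is required, and remembers the result. *Closed* CbNeed deals with closed terms and stops at abstractions. *Open* CbNeed admits free variables and evaluates their arguments. *Strong* CbNeed also enters abstractions, and was given an operational semantics by Balabonski et al. [6].

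*Useful Sharing.* A normal form can be exponentially larger than the number of steps leading to it. Accattoli and Dal Lago [3] overcame this obstacle by performing only the substitutions that help create redexes. Accattoli and Leberle [4] brought the technique to Open CbNeed. They prove their strategy correct (every substitution leads to a $\beta$-step) and complete (normal programs unfold to normal terms). They also sketch a bilinear bound $O((m+1)|t|)$ on its cost, leaving aside the search for redexes.

*The Bilinear Bound.* Biernacka, Charatonik, and Drab [7] then proved a bilinear bound on the number of transitions of RKNL, a machine for the strong case. By Strong CbNeed we mean the strategy of RKNL, which also shares the normalization of abstractions. Bilinear bounds hold for open and strong call-by-value too [5, 2]. To our knowledge, a better dependence on $|t|$ is known only in the closed case, where Accattoli and Barras [1] make it logarithmic.

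*This Paper.* Once useless substitutions are gone, a machine still spends time on useless *search*: it walks through code in which nothing is left to do. We show how to jump over such code, and we study what the jumps must cost.

*Difficulties.* Whether a piece of code can be skipped depends on the state of all its variables, and there may be $\Theta(|t|)$ of them. The same code runs in many environments. Moreover, laziness changes the state of a variable after the environments containing it have been built.

*Outcome.* The following results hold for both Open and Strong CbNeed.

- *Useful search.* A deterministic machine performs exactly the $\beta$-steps of the strategy in time $O(|t|+m\sqrt{|t|})$, search included (Theorem 4.3). Its output has size $O(|t|+m)$, and can be explored like the normal form at logarithmic cost per constructor.
- *The cost model is unchanged.* In the open case, $m$ is the number of multiplicative steps of [4], and we prove that there are at most $2m$ exponential steps (Proposition 3.4). In the strong case, $m$ is the number of $\beta$-transitions of RKNL, which is at most the length of normal order.
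- *Optimality.* Suppose that a function is given first and its arguments arrive one at a time. The exponent $1/2$ is then optimal if and only if the Online Matrix-Vector (OMv) hypothesis of Henzinger et al. [10] holds (Theorem 5.3).

Optimality is thus conditional. For an isolated term we prove less, namely that an exponent below $1/2$ gives a subcubic algorithm for triangle detection (Proposition 5.5).

*Proofs.* The body presents the concepts and the statements, and the proofs are in the Appendix. Time is measured on a RAM with words of logarithmic length.

## 2 The Need for Useful Search

Consider the following terms, with $n$ occurrences of $f$ and $n$ arguments for $y$:

$$t_n := (\lambda f.\,f(f(\cdots(f z)\cdots)))\,(\lambda x.\,y\,x\cdots x),\qquad s_0:=z,\qquad s_{j+1}:=y\,s_j\cdots s_j .$$

The term $t_n$ has size $\Theta(n)$, and CbNeed evaluates it to $s_n$ in $n+1$ steps.

*Useless Visits.* Each call of $f$ leads to $n$ occurrences of $x$. The first triggers the evaluation of the argument, and the other $n-1$ trigger nothing. Useful sharing does not substitute on them, but a machine still visits them, at a total cost of $\Theta(n^2)$.

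*The Output Matters.* The term $s_n$ has $n^2$ distinct application subterms. Any DAG, or any program with explicit substitutions, that unfolds to $s_n$ therefore has size at least $n^2$. For those output formats the bilinear bound is optimal.

The $n$ calls, however, all run the same code. To go below the bound, the output has to share that code and record only what distinguishes one call from another. The next section presents CbNeed in this way.

## 3 The Instance Presentation of Call-by-Need

Fix a term $t$ with $N=|t|$ constructors. Its bound variables are pairwise distinct, and distinct from the free ones. Every definition has an *open* and a *strong* mode.

*Leftmost Evaluation.* Inert terms are given by $i::=x\mid i\,g$, where $g$ is normal. A normal term is an inert term or an abstraction. In strong mode, the body of that abstraction must be normal too. The relation $\to_{lo}$ is generated by four rules:

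- $(\lambda x.s)u\to_{lo}s\{x{\leftarrow}u\}$;
- $su\to_{lo}s'u$, if $s\to_{lo}s'$ and $s$ is not an abstraction;
- $iu\to_{lo}iu'$, if $u\to_{lo}u'$;
- in strong mode only, $\lambda x.s\to_{lo}\lambda x.s'$, if $s\to_{lo}s'$.

*Instances and Nodes.* We never copy code, in the spirit of the structure sharing of Boyer and Moore [8]. An *instance* is a virtual copy of a subterm of $t$. Its *nodes* are the pairs $(p,a)$, where $a$ is the instance and $p$ is a position of that subterm. Its root node is $\mathrm{body}(a)$.

Instance $0$ is a copy of $t$. The $a$-th $\beta$-step creates instance $a$, which is specified by two nodes of earlier instances:

- an application node $\mathrm{app}(a)$, which is then said to be *fired*, and whose right child is written $\mathrm{arg}(a)$;
- an abstraction node $\mathrm{fun}(a)=(p,b)$.

If $\lambda x.s$ is the subterm at $p$, then $a$ is a copy of $s$, its *variable* is $x$, and its *parent* is $b$. We set $\mathrm{env}(0):=\emptyset$ and $\mathrm{env}(a):=\mathrm{env}(b)\cup\{x\mapsto a\}$. An occurrence of $y$ in instance $a$ *refers to* $c$ if $\mathrm{env}(a)(y)=c$. It is *rigid* if $\mathrm{env}(a)(y)$ is undefined.

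*Evaluation.* Each instance $c\geq1$ has a field $\mathrm{val}(c)$, initially undefined, which memoizes the result of its argument. A result is an abstraction node or the token `inert`. Abstraction nodes can be *marked*, so that their body is normalized only once. The *run* on $t$ is the call `Norm(body(0))` of Fig. 1. There, `New(ν,r)` creates the next instance $a$, with $\mathrm{app}(a)=\nu$ and $\mathrm{fun}(a)=r$.

```
Eval(ν), by cases on ν:
  abstraction:     return ν
  rigid variable:  return inert
  variable referring to c:
      if val(c) is undefined then val(c) := Eval(arg(c))
      return val(c)
  application with children ν1, ν2:
      r := Eval(ν1)
      if r = inert then { Norm(ν2); return inert }
      else { a := New(ν,r); return Eval(body(a)) }

Norm(ν):
  r := Eval(ν)
  if the mode is strong and r is an unmarked abstraction
  then { mark r; Norm(child of r) }
```
**Figure 1.** The reference evaluator.

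In strong mode, this is the normalizer from which RKNL is derived [7, Sect. 3.2], with closures named by nodes and without the construction of the output. We write $m$ for the number of calls to `New`.

*Traces and Read-Back.* The *trace* of a terminating run consists of $t$ and the $m$ pairs $(\mathrm{app}(a),\mathrm{fun}(a))$. It determines a term $[\![\nu]\!]$ for every node $\nu$, by unfolding alone:

- a fired node $\mathrm{app}(a)$ gives $[\![\mathrm{body}(a)]\!]$, and any other application gives $[\![\nu_1]\!]\,[\![\nu_2]\!]$;
- an abstraction on $y$ in instance $b$, with child $\nu'$, gives $\lambda y_b.[\![\nu']\!]$;
- a variable referring to $c$ gives $[\![\mathrm{arg}(c)]\!]$;
- a rigid occurrence of $y$ in instance $a$ gives $y$ if $y$ is free in $t$. Otherwise it gives $y_b$, where $b$ is the first among $a$ and its successive parents to contain the binder of $y$.

The *result* of the run is $[\![\mathrm{body}(0)]\!]$. To see that it is well defined, consider the *dependency graph*. It has an edge from every node to each of its children, from every variable referring to $c$ to $\mathrm{arg}(c)$, and from $\mathrm{app}(a)$ to $\mathrm{body}(a)$.

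**Lemma 3.1 (Single evaluation).** *Throughout a run:*

1. *The dependency graph is acyclic.*
2. *The field $\mathrm{val}(c)$ is not consulted while it is being computed, and the mark of $r$ is not consulted while the child of $r$ is being normalized.*
3. *`Eval` is called at most once on each node.*

In strong mode, the next property is the correctness of RKNL [7]. We prove it in order to cover traces and the open mode.

**Proposition 3.2 (Normalization).** *The run on $t$ terminates if and only if $\to_{lo}$ terminates on $t$. In that case, $m$ is at most the length of the $\to_{lo}$ sequence, and the result is a normal $\beta$-reduct of $t$.*

Reading a trace requires no further evaluation.

**Proposition 3.3 (Exploring the result).** *After processing a trace in time $O(N+m\log N)$, one can explore its result from the root. Reading a constructor or moving to a child takes time $O(\log N)$.*

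*Relationship with Accattoli and Leberle.* The strategy of [4], recalled in Appendix A.3, rewrites terms paired with lists of explicit substitutions. Its *multiplicative* steps are the $\beta$-steps, and its *exponential* steps are the useful substitutions.

**Proposition 3.4 (The open mode is Useful Open CbNeed).** *If the open run on $t$ terminates, then $(t,\epsilon)$ has a Useful Open CbNeed evaluation to normal form with exactly $m$ multiplicative steps and at most $2m$ exponential steps. Otherwise, $(t,\epsilon)$ has an infinite evaluation.*

That strategy is deterministic [4], so our bounds apply to it with its own cost model.

## 4 Useful Search

*Layout.* In strong mode, we number the positions of $t$ in preorder. In open mode, we first cut the edge between each abstraction and its body, and then number the resulting trees in preorder, one after the other. In both cases, the subtree at $p$ occupies an interval $[p,\mathrm{end}(p)]$.

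A *top* is a position that is not the left child of an application. The *spine* of a top $p$ is $p,p+1,\dots,h$, where $h=\mathrm{head}(p)$ is the first position from $p$ on that is not an application. We write $p=\mathrm{top}(h)$, and call $h$ *applied* if $p<h$. The right child of an application $j$ is $\mathrm{right}(j)$.

*Active Heads.* A head $h$ is *active* in instance $a$ in three cases:

1. It refers to some $c$ such that $\mathrm{val}(c)$ is undefined.
2. It is applied, and it either is an abstraction or refers to some $c$ such that $\mathrm{val}(c)$ is an abstraction.
3. The mode is strong, and $h$ is unapplied and refers to some $c$ such that $\mathrm{val}(c)$ is an unmarked abstraction.

Otherwise, it is *passive*. Values and marks are never erased, so a passive head stays passive.

*The Sweeping Machine.* Let `Next(p,q,a)` return the first head in $[p,q]$ that is active in $a$, if there is one. The machine of Fig. 2 uses it to jump over passive code, starting from `FNorm(body(0))`. The procedure `Head` consists of the first three cases of `Eval`, with `FEval` in the recursive call.

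```
FEval(p,a):
  h := head(p);  r := Head(h,a);  j := h-1
  while j >= p and r is an abstraction:
      b := New((j,a),r);  r := FEval(body(b));  j := j-1
  if j >= p then Sweep(right(j), end(p), a)
  return r

FNorm(p,a):
  r := FEval(p,a)
  if the mode is strong and r = (q,b) is an unmarked abstraction
  then { mark r; Sweep(q+1, end(q), b) }

Sweep(p,q,a):
  while Next(p,q,a) returns some h:
      FNorm(top(h),a);  p := end(top(h))+1
```
**Figure 2.** The sweeping machine.

*Correctness and Completeness.* The two properties that [4] proves for substitutions now hold for the search: no visit is useless, and no useful visit is missed.

**Proposition 4.1 (Completeness of sweeping).** *The sweeping machine creates the same instances and writes the same values as the reference evaluator, in the same order. It halts if and only if the reference evaluator does.*

**Proposition 4.2 (Usefulness of visits).** *Every spine selected by `Next` immediately triggers the first evaluation of an argument, a $\beta$-step, or the first normalization of a memoized abstraction. At most $3m$ spines are selected, and the machine makes $O(m+1)$ calls in all.*

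*Complexity.* It remains to implement `New`, `Next`, and the look-up of variables. We cut the code into $\sqrt N$ blocks, a classical device for set intersection problems (see e.g. [9]). An environment keeps one list per block, holding the bindings that occur in the block. These lists share their tails with the lists of the parent. Once a tail is found to be entirely passive, it is skipped for good by all the environments that share it.

**Theorem 4.3 (Sub-bilinear overhead).** *In both modes, the sweeping machine can be implemented deterministically so that, whenever the run on $t$ terminates in $m$ $\beta$-steps, it outputs the trace in time $O(|t|+m\sqrt{|t|})$.*

## 5 The Optimal Exponent

The logarithmic overhead of the closed case [1] suggests trying to remove the square root. We identify the exact obstacle.

*Sessions.* A *session* consists of an abstraction $f$ followed by arguments $u_1,\dots,u_k$, where $|u_i|\le|f|$ and the run on $fu_i$ terminates in $m_i$ steps. An evaluator must output the trace of $fu_i$, without repeating the code, before it receives $u_{i+1}$. This models a definition that is compiled once and called many times.

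**Proposition 5.1 (Sessions).** *The sweeping machine evaluates a session in time $O\big(|f|+\sum_i(|u_i|+m_i\sqrt{|f|})\big)$.*

*Online Matrix-Vector Multiplication.* In the OMv problem, one receives an $n\times n$ Boolean matrix $M$ and then $n$ vectors. Each Boolean product must be output before the next vector arrives. The *OMv hypothesis* says that, for every $\varepsilon>0$, no algorithm does this in total time $O(n^{3-\varepsilon})$ with error probability at most $1/3$.

In the variant OuMv, each of the $n$ rounds gives a set $X$ of rows and a set $Y$ of columns, and asks whether $M$ has a $1$ in $X\times Y$. The OMv hypothesis implies that OuMv has no such algorithm either [10, Sect. 2].

*Matrices as Code.* Let $z$ be a free variable and $I$ the identity. Let $e_{ij}$ be $y_j$ if $M_{ij}=1$, and $z$ otherwise. Define

$$R_i:=z\,e_{i1}\cdots e_{in},\qquad F_M:=\lambda x_1\dots x_n\,y_1\dots y_n.\;z\,(x_1R_1)\cdots(x_nR_n).$$

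For a term $D$, let $\vec A(X,Y,D)$ be the following list of $2n$ arguments. The argument for $x_i$ is $I$ if $i\in X$, and $\lambda x.z$ otherwise. The argument for $y_j$ is $D$ if $j\in Y$, and $z$ otherwise.

**Lemma 5.2 (Search computes products).** *Let $J$ be the set of columns in $Y$ that have a $1$ in some row of $X$. In both modes:*

1. *The run on $F_M\,\vec A(X,Y,Iz)$ takes $3n+|J|$ steps.*
2. *The term $F_M\,\vec A(X,Y,\Omega)$ reaches a normal form in $3n$ leftmost steps if $J=\emptyset$, and diverges otherwise.*

Faster evaluation thus gives faster OMv. The converse is harder, because OMv multiplies fixed vectors, while the active variables of an environment keep disappearing as arguments get evaluated. We bridge the gap with a reduction from a decremental version of OMv to OMv itself (Lemma C.1).

Below, $\tilde O$ hides factors polylogarithmic in the total size and number of steps. A randomized evaluator must be correct, and within its time bound, with probability at least $2/3$.

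**Theorem 5.3 (The exponent $1/2$ is equivalent to OMv).** *In either mode, the following are equivalent.*

1. *The OMv hypothesis is false.*
2. *For some $\delta>0$, a randomized evaluator handles every session in time*
$$\tilde O\Big(|f|^{3/2-\delta}+\sum_i(|u_i|+m_i)\,|f|^{1/2-\delta}\Big).$$

*Point 2 implies point 1 even if the evaluator outputs only the numbers $m_i$.*

The reduction also transfers subpolynomial savings. Larsen and Williams [13] solve OMv in randomized time $n^3/2^{\Omega(\sqrt{\log n})}$, which gives the following unconditional bound.

**Corollary 5.4 (Slightly below the square root).** *In both modes, a randomized evaluator computes the trace in time*
$$\tilde O\Big(|t|^{1.1}+m\sqrt{|t|}\big/2^{\Omega((\log|t|)^{1/4})}\Big).$$

*Isolated Terms.* Outside sessions we have the following obstacle, which does not depend on any output format.

**Proposition 5.5 (Evaluation detects triangles).** *In either mode, suppose that an algorithm halts exactly on the terminating terms, in time $O((|t|+m)^\gamma)$ with $\gamma\geq1$. Then triangles in $n$-vertex graphs can be detected in time $O(n^{2\gamma})$. This holds even if $m$ counts leftmost steps.*

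Theorem 4.3 achieves $\gamma=3/2$. Any smaller $\gamma$ gives truly subcubic triangle detection, which is known only through algebraic methods such as fast matrix multiplication. We leave open whether those methods can speed up the evaluation of isolated terms. Jin [12] recently showed that they do help for NFA acceptance, another problem that looks inherently sequential.

## A Proofs of Sect. 3 (The Instance Presentation)

### A.1 Single Evaluation

*Proof of Lemma 3.1.* If `Eval(ν)` returns an abstraction node $r$, then $r$ is reachable from $\nu$ in the dependency graph. This follows by induction on the time of the return. Consequently, a call on $\nu$ only makes calls on nodes reachable from $\nu$ by a non-empty path, except that `Norm(ν)` calls `Eval(ν)`.

1. The graph is initially a tree. When instance $a$ is created, its nodes form a tree, which can be entered only from $\mathrm{app}(a)$. An edge leaving this tree goes to $\mathrm{arg}(a)$, or to $\mathrm{arg}(c)$ for some $c$ to which a variable below $\mathrm{fun}(a)$ already refers. Since $\mathrm{fun}(a)$ is reachable from the left child of $\mathrm{app}(a)$, all these targets were already reachable from $\mathrm{app}(a)$ by non-empty paths. A new cycle would thus give an old one.

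2. A violation for $\mathrm{val}(c)$ gives a path from $\mathrm{arg}(c)$ to a variable referring to $c$. A violation for $r$ gives a path from the child of $r$ to $r$. Both close a cycle.

3. Consider the first node to be evaluated twice. It is not $\mathrm{body}(a)$, which is evaluated only when $a$ is created. It is not the child of an abstraction, which is evaluated only when the abstraction gets marked. So it is a child of an application that has been evaluated only once. That evaluation calls the left child once. It then either normalizes the right child once, or makes it $\mathrm{arg}(a)$ for a single $a$. By point 2, $\mathrm{val}(a)$ is computed at most once. This is a contradiction. ∎

By point 3, an infinite run creates infinitely many instances.

### A.2 Normalization and Read-Back

Define $\ulcorner\nu\urcorner$ like $[\![\nu]\!]$, but treating fired applications as ordinary ones. Every $c$ in the range of $\mathrm{env}(a)$ satisfies $c\le a$, and $\mathrm{arg}(c)$ lies in an instance before $c$. So $\ulcorner\nu\urcorner$ is well defined and does not change during the run. For the same reason, the names in $\ulcorner(p,a)\urcorner$ have index at most $a$.

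The term $\ulcorner(p,a)\urcorner$ is the subterm at $p$, with each free variable replaced by its name or by some $\ulcorner\mathrm{arg}(c)\urcorner$. No capture occurs, since the binders of the subterm get index $a$ and the names in $\ulcorner\mathrm{arg}(c)\urcorner$ have smaller indices. The free variables of the code of $\mathrm{fun}(a)$ are replaced in the same way in $a$ and in its parent. Hence, up to $\alpha$-equivalence,

$$\ulcorner\mathrm{fun}(a)\urcorner\;\ulcorner\mathrm{arg}(a)\urcorner\ \to_{lo}\ \ulcorner\mathrm{body}(a)\urcorner. \tag{1}$$

*Proof of Proposition 3.2.*

*Soundness.* We prove three claims by induction on the time of the return. The parts about $[\![\cdot]\!]$ concern terminating runs.

- If `Eval(ν)` returns an abstraction $r$, then $\ulcorner r\urcorner$ is the first abstraction in the $\to_{lo}$ sequence from $\ulcorner\nu\urcorner$, and $[\![\nu]\!]=[\![r]\!]$.
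- If it returns `inert`, then that sequence ends in an inert term, and $[\![\nu]\!]$ is inert.
- If `Norm(ν)` returns, then that sequence terminates, and $[\![\nu]\!]$ is normal.

Abstractions and rigid variables are immediate. For a variable referring to $c$, use the claim for $\mathrm{arg}(c)$.

For an application, the steps given by the claim for $\nu_1$ start from non-abstractions, so they lift to $\ulcorner\nu_1\urcorner\ulcorner\nu_2\urcorner$. If $\nu_1$ returns an abstraction, continue with (1) and the claim for the new body. Otherwise, continue with the claim for `Norm(ν2)`. In this second case, $\nu$ is never fired, by Lemma 3.1.3.

For `Norm`, the only further case is that of an abstraction in strong mode. Its child has been normalized by a call that has already returned, by Lemma 3.1.2.

Finally, $\ulcorner\nu\urcorner\to_\beta^*[\![\nu]\!]$ holds for every node, by induction on the acyclic dependency graph. For fired nodes, use the first claim and (1). At the root, this shows that the result is a reduct of $t$.

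*Termination.* We prove two more claims about the calls occurring in the run.

- If $\ulcorner\nu\urcorner$ first reaches an abstraction or an inert term after $k$ leftmost steps, then `Eval(ν)` returns after creating at most $k$ instances.
- If it reaches a normal form in $k$ leftmost steps, then the same holds for `Norm(ν)`.

The induction is lexicographic on $k$, the size of $\ulcorner\nu\urcorner$, and the instance of $\nu$, with `Eval` before `Norm`.

A variable makes at most one call, on the same term in an earlier instance. An application first calls its left child, which is smaller and needs $k_1\le k$ steps. It then calls either its right child, which is smaller and needs $k-k_1$ steps, or a new body, which needs $k-k_1-1$ steps by (1).

A call `Norm(ν)` first calls `Eval(ν)`, which needs $k_1\le k$ steps. It may then normalize the child of the result, which needs $k-k_1$ steps and is smaller than $\ulcorner\nu\urcorner$ if $k_1=0$. In every case the measure decreases, and the counts add up to at most $k$. ∎

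*Proof of Proposition 3.3.* For each instance, store its fired positions in a search tree. Store $\mathrm{env}(a)$ in a persistent search tree, ordered by the depth of the binders in $t$. A predecessor search for the depth of the binder of $y$ finds the instance to which an occurrence of $y$ refers, or else the index of its name. One clause of the read-back thus costs $O(\log N)$.

Call *indirections* the fired nodes and the non-rigid variables. Each indirection leads to one of the $2m$ nodes $\mathrm{body}(a)$ and $\mathrm{arg}(a)$. For each of these $2m$ nodes, precompute the first non-indirection reached from it. By acyclicity, memoization does this with $O(m)$ clauses in total. Each constructor of the result is then found with $O(1)$ clauses. ∎

### A.3 Useful Open Call-by-Need

We recall the strategy of [4]. A *program* $(s,e)$ is a term with a list of explicit substitutions (ESs) $[x{\leftarrow}u]$, each binding $x$ to its left. *Values* are abstractions. Term contexts are $H::=\langle\cdot\rangle\mid Hs\mid iH$, and $H$ is *applicative* if its hole is the left child of an application.

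The sets $\mathsf a(s)$ and $\mathsf u(s)$ contain the variables that have an applied, respectively unapplied, occurrence outside abstractions. For a context, only the occurrences to the left of the hole count.

We count the head $x$ of a context $xH$ as applied. Read literally, the clauses for contexts in [4] count it as unapplied, and then $(x(II),[x{\leftarrow}I])$ has two reducts. Determinism requires our reading, but the proof below works with either.

An evaluation context carries two sets $(U,A)$. It is built from $(H,\epsilon)$, with sets $(\mathsf u(H),\mathsf a(H))$, by the following operations.

1. If $x\notin U\cup A$, append any $[x{\leftarrow}s]$.
2. If $x\in U\cup A$, append $[x{\leftarrow}y]$, and replace $x$ by $y$ in the sets containing it.
3. If $x\in U\cup A$, append $[x{\leftarrow}i]$ with $i$ inert and not a variable. Remove $x$ from the sets, and add $\mathsf u(i)$ to $U$ and $\mathsf a(i)$ to $A$.
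4. If $x\in U\setminus A$, append $[x{\leftarrow}v]$ with $v$ a value, and remove $x$ from $U$.
5. If $x\notin U\cup A$, fill the hole with $x$ and append $[x{\leftarrow}H]$. Add $\mathsf u(H)$ to $U$ and $\mathsf a(H)$ to $A$.
6. If $x\notin A$, fill the hole with $x$, append $[x{\leftarrow}\langle\cdot\rangle]$, and remove $x$ from $U$.

A context is *multiplicative* if operation 6 is not used. It is *exponential* if the last $H$, introduced at the start or by operation 5, is applicative, and operation 6 is used only after it.

A multiplicative step turns $(\lambda x.s)u$, in the hole of a multiplicative context, into $s$. It inserts $[x{\leftarrow}u]$ just after the ES containing the hole, or first in the list if the hole is in the main term. An exponential step replaces a variable, in the hole of an exponential context, by the value that its ES contains.

*Proof of Proposition 3.4.*

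*Decoding.* Take a variable $x_c$ for each instance $c\geq1$. During the simulation we declare some variable nodes *replaced*. Define $\lfloor\nu\rfloor$ like the read-back of the current state, except on a variable referring to $c$. Such a node gives $\lfloor\mathrm{val}(c)\rfloor$ if it has been replaced, and $x_c$ otherwise.

The state decodes to the program with main term $\lfloor\mathrm{body}(0)\rfloor$ and ESs $[x_c{\leftarrow}\lfloor\mathrm{arg}(c)\rfloor]$, each placed where its multiplicative step puts it. Both kinds of step preserve the fact that $x_c$ occurs only to the left of its ES.

In open mode, no node under an abstraction of its own instance is evaluated. So $\lfloor r\rfloor$ never changes when $r$ is an abstraction, and the rigid variables that get evaluated are free in $t$.

Call a variable *done* if it is free, or is some $x_c$ with $\mathrm{val}(c)$ defined. Call it *stuck* if it is free, or is some $x_c$ with $\mathrm{val}(c)=$ `inert`. Induction on returns gives the following invariant, which replacements preserve.

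> (∗) If `Eval(ν)` has returned an abstraction $r$, then $\lfloor\nu\rfloor$ is $\lfloor r\rfloor$ or a variable $x_c$ with $\mathrm{val}(c)=r$. If it has returned `inert`, then $\lfloor\nu\rfloor$ is inert, its variables outside abstractions are done, and its head variable and applied variables are stuck.

*Simulating a step.* The program changes only through `New` and through replacements. Suppose that `New(ν,r)` is about to be called, and let $\nu_1,\nu_2$ be the children of $\nu$. Let $c_1,\dots,c_k$ be the instances whose values are being computed, outermost first.

The pending calls give term contexts $H_0,\dots,H_k$, one in the main term and one in the ES of each $c_j$. Their holes contain $x_{c_1},\dots,x_{c_k},\lfloor\nu\rfloor$ respectively. The inert terms to the left of the holes satisfy (∗).

By (∗), there are $d_1,\dots,d_l$ with $l\ge0$, all with value $r$, such that the terms $\lfloor\nu_1\rfloor,\lfloor\mathrm{arg}(d_1)\rfloor,\dots,\lfloor\mathrm{arg}(d_l)\rfloor$ are $x_{d_1},\dots,x_{d_l},\lfloor r\rfloor$. We replace these occurrences of $x_{d_l},\dots,x_{d_1}$, in this order, and then call `New`. We claim that this amounts to $l$ exponential steps followed by a multiplicative one.

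The ESs of $c_1,\dots,c_k,d_1,\dots,d_l$ appear in this order from left to right. We build the context of each step from left to right, maintaining that the variables in $U$ are done and those in $A$ are stuck.

- The ES of $c_j$ is entered by operation 5, because $x_{c_j}$ is not done.
- If the hole lies in or beyond the ES of $d_j$, that ES is entered by operation 6, because $x_{d_j}$ is not stuck.
- Any other ES, on $x_c$ say, is appended by operation 1 if $x_c\notin U\cup A$. Otherwise $x_c$ is done, and (∗) leaves three cases. The content may be a done variable, which is stuck if $x_c$ is, and operation 2 applies. It may be a non-variable inert term, and operation 3 applies. It may be a value, in which case $x_c\notin A$ and operation 4 applies.

By (∗), each operation maintains the condition on $U$ and $A$. For the exponential steps, the last term context is $H_k\langle\langle\cdot\rangle\lfloor\nu_2\rfloor\rangle$, which is applicative. This proves the claim, and with it the case of infinite runs.

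*Counting.* For each multiplicative step, at most one exponential step acts on $\lfloor\nu_1\rfloor$. Every other exponential step turns the whole content of an ES from a variable into a value, which happens at most once per ES. The total is at most $2m$.

*The final program is normal.* Consider an evaluation context that, filled with some $s$, gives the final main term and an initial part of the final list. We prove two facts by induction on its construction:

- the hole lies outside abstractions in some $\lfloor\nu\rfloor$ such that `Eval(ν)` has returned;
- if the context is exponential and $s$ is a variable, then $s$ is stuck.

At the start, both follow from (∗). Operations 1–4 do not move the hole. In operation 5, the variable $x$ is done, so (∗) applies to its content. In operation 6, it is stuck, so its content is inert with a stuck head.

By the first fact and (∗), $s$ is not a $\beta$-redex. By the second, no exponential step applies. ∎

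## B Proofs of Sect. 4 (Useful Search)

*Proof of Proposition 4.1.* A *task* on $[p,q]$ is a sequence of calls `Norm(p1,a)`, …, `Norm(pl,a)` on tops whose subtrees tile $[p,q]$ from left to right.

Unroll the recursion of `Eval` along spines. The reference evaluator becomes Fig. 2, with each `Sweep` read as a task. This is the task of the remaining arguments in `FEval`, and that of the body in `FNorm`. It remains to compare a task with the loop of `Sweep`. On an empty interval, both stop. Otherwise, let $h=\mathrm{head}(p_1)$.

If $h$ is active, it is the first active head in $[p,q]$. Both sides normalize $(p_1,a)$ and continue on $[\mathrm{end}(p_1)+1,q]$.

If $h$ is passive, there are three cases.

- It is an applied variable. It then returns `inert` at once, and the call reduces to the task of its arguments.
- It is an unapplied variable, or an unapplied abstraction in open mode. The call does nothing.
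- It is an unapplied abstraction in strong mode. The call marks it and normalizes its body. By Lemma 3.1.3, this node is returned only to the present call. It is thus never stored as a value, and its mark is never read again.

In all three cases, the task becomes a task on $[h+1,q]$ with no observable effect, and `Next` gives the same answer on $[p,q]$ and $[h+1,q]$. The interval shrinks, so only finitely many such moves occur in a row. The two executions therefore match, whether they are finite or not. ∎

*Proof of Proposition 4.2.* We follow the three cases in the definition of active heads. In the first, the call starts computing some $\mathrm{val}(c)$. In the second, it fires the node $(h-1,a)$. In the third, it marks some $\mathrm{val}(c)$. Each of these happens at most $m$ times.

There are thus at most $3m+1$ calls to `FNorm`. Every call to `FEval` comes from one of those, from a new instance, or from the computation of a value, so there are at most $5m+1$. Each of these calls starts at most one `Sweep`, and each `Sweep` makes one unsuccessful call to `Next`. ∎

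*Proof of Theorem 4.3.* The layout tables are computed in time $O(N)$. An abstraction node is represented by a record holding its mark, allocated when the node is evaluated. By Propositions 4.1 and 4.2, it suffices to support `New`, look-up, and `Next` in amortized time $O(B)$, where $B=\lceil\sqrt N\rceil$.

*Keys and bindings.* A *kind* is "applied" or "unapplied". A *key* $(x,\kappa)$ is a variable with a kind, and it *occurs* at the occurrences of $x$ of that kind. An instance $c$ with variable $x$ has two *bindings* $(c,\kappa)$, with keys $(x,\kappa)$. A binding is *live* if an occurrence of its kind that refers to $c$ would be active, and *dead* otherwise. Dead bindings stay dead.

*The structure.* Cut the positions into at most $B$ blocks, each of at most $B$ consecutive positions. In time $O(N)$, list for each key the blocks in which it occurs, and flag the blocks containing an applied abstraction.

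Each instance $a$ has an array $L_a$ of linked lists. The list $L_a[j]$ holds the bindings of the instances in $\mathrm{env}(a)$ whose keys occur in block $j$. These keys are distinct, so the list has length at most $B$. Each list cell has a *clean* bit, initially off. We maintain that a clean cell and all the cells after it hold dead bindings.

*New and look-up.* To create $a$, copy the array of its parent, sharing the lists. Then push each of the two new bindings on the list of every block in which its key occurs. This takes time $O(B)$ and creates at most $2B$ cells. To look up a variable occurrence, walk through the list of its block, in time $O(B)$.

*Next.* We use two subroutines.

- To *inspect* block $j$, copy $L_a[j]$ into a scratch array indexed by variables. Examine in order the positions of the block that lie in $[p,q]$, and then erase the entries. This finds the first active head among those positions in time $O(B)$.
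- To *test* a block $j$ contained in $[p,q]$, answer yes if it is flagged. Otherwise, walk through $L_a[j]$ up to a live binding, a clean cell, or the end. In the first case, answer yes. In the other two, set the clean bits of the traversed cells and answer no.

The test preserves the invariant. It answers yes exactly when the block contains a head that is active in $a$.

Now `Next` goes through the blocks meeting $[p,q]$ from left to right. It inspects the first and the last one. It tests the others, and inspects a block when its test succeeds. It stops at the first active head.

One call makes at most three inspections and one successful test, each of cost $O(B)$. It also makes at most $B$ failed tests, each of cost $O(1)$ plus the number of bits that it sets. At most $2mB$ bits are set in the entire run. The total time is $O(N+(m+1)B)=O(N+m\sqrt N)$. ∎

## C Proofs of Sect. 5 (The Optimal Exponent)

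### C.1 Sessions and Lower Bounds

*Proof of Proposition 5.1.* Since $f$ is an abstraction, the run on $fu_i$ starts by firing the root. From then on, each swept interval lies within $f$ or within $u_i$. Every instance other than $0$ copies code from one of the two, and its environment binds only variables of that one. We can thus use one structure for $f$, whose tables are built once, and a separate structure for each $u_i$. ∎

*Proof of Lemma 5.2.* The first $2n$ steps bind the arguments. Each $x_iR_i$ then takes one step, which keeps $R_i$ if $i\in X$ and discards it otherwise. The argument for $y_j$ is needed exactly when $y_j$ occurs in a kept row. Hence the needed copies of $D$ are those indexed by $J$. If $D=Iz$, each of them costs one step, and only once. If $D=\Omega$, the first of them causes divergence. ∎

*Proof of Theorem 5.3, $2\Rightarrow1$.* Given $M$, take $f:=\lambda k.\,kF_M$, of size $\Theta(n^2)$. For a round $(X,Y)$ of OuMv, take $u:=\lambda g.\,g\,\vec A(X,Y,Iz)$, of size $O(n)$. The run on $fu$ takes two initial steps and then proceeds as in Lemma 5.2. It thus takes $3n+2+|J|\le4n+2$ steps, and this number tells whether $J$ is empty.

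The $n$ rounds cost $\tilde O(n^{3-2\delta})$ in total. By the result of [10] recalled in Sect. 5, the OMv hypothesis is false. ∎

*Proof of Proposition 5.5.* Let $M$ be the adjacency matrix, and let $X_k$ be the neighbourhood of vertex $k$. Put $\vec A_k:=\vec A(X_k,X_k,\Omega)$ and

$$t:=\big(\lambda g.\,z\,(g\vec A_1)\cdots(g\vec A_n)\big)\,F_M .$$

This term has size $O(n^2)$. By Lemma 5.2, it terminates in $3n^2+1$ leftmost steps if the graph has no triangle, and diverges otherwise. By Proposition 3.2, it suffices to run the algorithm for $O(n^{2\gamma})$ steps and see whether it halts. ∎

### C.2 Decremental Matrix-Vector Multiplication

Assume that OMv in dimension $w$ can be solved in time $O(w^3/\sigma(w))$, where $\sigma(w)\le w$. Call an integer $\Lambda\ge2$ *admissible for $n$* if there are integers $w_1,w_2$ such that

$$\sigma(w_1)\ge\Lambda^3,\qquad \sigma(w_2)\ge\Lambda^2w_1,\qquad w_2\le n^{1/20}.$$

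We need two cases, both for large $n$.

- If $\sigma(w)=w^\varepsilon$, then $w_1$ and $w_2$ can be taken polynomial in $\Lambda$. So some $\Lambda=n^{\Omega(1)}$ is admissible.
- If $\sigma(w)=2^{\varepsilon\sqrt{\log w}}$, we can take $\log w_1=O(\log^2\Lambda)$ and $\log w_2=O(\log^4\Lambda)$. So some $\Lambda=2^{\Omega((\log n)^{1/4})}$ is admissible.

*Errors.* Our random experiments are samplings and runs of the OMv algorithm. We amplify the $j$-th experiment so that it fails with probability at most $1/(10j^2)$, by taking more samples or a majority of independent copies. This costs a logarithmic factor. As long as all answers are correct, the vectors given to a copy of the OMv algorithm do not depend on its coins. Hence all experiments succeed with probability more than $2/3$, and we assume below that they do.

**Lemma C.1 (Decremental OMv).** *Let $M$ be an $n\times n$ Boolean matrix, and let $\Lambda$ be admissible for $n$. At an additive cost of $\tilde O(n^{2.05})$, one can maintain any number of sets $V$ of columns, with the following amortized costs:*

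- *creating a set costs $\tilde O(n^2/\Lambda)$;*
- *deleting a column from $V$, or asking whether a given row has a $1$ in $V$, costs $\tilde O(n/\Lambda)$.*

Splitting into blocks, sampling, and listing witnesses are familiar from other reductions to OMv; see [14, 11]. The additional idea is that rows *reserve* private columns, whose deletion pays for the expensive queries.

*Proof.*

*Listing.* For $w\in\{w_1,w_2\}$, cut $M$ into $w\times w$ blocks. Run the OMv algorithm on each block, restarting it after every $w$ vectors. To list the ones in a submatrix $X\times Y$, multiply every block by the corresponding part of $Y$. Then scan the block rows that belong to $X$ and have product $1$. If there are $o$ ones, the amortized cost is

$$\tilde O\big(n^2/\sigma(w)+w\cdot o\big). \tag{2}$$

The unfinished OMv runs add $\tilde O(n^2w)$, once for all the sets together.

*Phases.* Fix a set $V$. A *witness* of a row is a column of the current $V$ in which the row has a $1$. Put $K:=\Lambda w_1$ and $\rho:=\lceil n/K\rceil$. A phase lasts for $\rho$ deletions, so there are at most $K+1$ phases.

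A row is *dense*, *pending*, or *listed*. All rows start dense. A listed row stores a list of at most $4\rho$ columns that includes all its witnesses. We also keep a set $C$ of *reserved* columns, initially empty.

At the start of each phase, sample $\tilde O(K)$ columns for each dense row, and keep the row dense if its estimated number of witnesses exceeds $2\rho$. By Chernoff bounds, the rows kept dense have more than $\rho$ witnesses, and the others have at most $4\rho$. Let $S$ be the set of the others. Over all phases, the sampling costs $\tilde O(nK^2)$, which is within $\tilde O(n^2/\Lambda)$. We then either flush or reserve.

*Flush.* We flush if at least $n/\Lambda^2$ rows, counting $S$, have stopped being dense since the last flush or the creation of $V$. List all the witnesses of the rows in $S$ and of the pending rows, using $w=w_1$. Make these rows listed, and empty $C$.

There are at most $\Lambda^2$ flushes, and each row is listed at most once. By (2), their total cost is

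$$\tilde O\big(\Lambda^2\cdot n^2/\Lambda^3+w_1n\rho\big)=\tilde O(n^2/\Lambda).$$

*Reserve.* If there is no flush, the rows in $S$ become pending. Each of them reserves witnesses outside $C$, adding them to $C$, until it has reserved $\Lambda$ of them or has no witness left outside $C$. Thus $|C|\le n/\Lambda$ at all times.

This is done in two rounds. First, each row in turn draws $\lceil n/\Lambda\rceil$ random columns and reserves the available witnesses among them, up to $\Lambda$. While a row has at least $W$ available witnesses, each draw succeeds with probability at least $W/n$. By a Chernoff bound, a row that falls short has $\tilde O(\Lambda^2)$ witnesses left outside $C$. Second, we list these remaining witnesses for all the rows that fell short, using $w=w_2$, and complete the reservations greedily.

Each row belongs to $S$ at most once. Since $\sigma(w_2)\ge K\Lambda$, the total cost over all phases is

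$$\tilde O\big(n\cdot n/\Lambda+K\cdot n^2/(K\Lambda)+w_2n\Lambda^2\big)=\tilde O(n^2/\Lambda).$$

*Queries.* A dense row has a witness throughout the phase, so the answer is yes. For a listed row, scan its list, in time $O(\rho)=O(n/\Lambda)$.

For a pending row, look for a witness in $C$, in time $O(n/\Lambda)$. If there is none, there are two cases.

- The row reserved fewer than $\Lambda$ columns. Then all its witnesses were in $C$, so the answer is no.
- The row reserved $\Lambda$ columns, and all of them have been deleted. We scan the whole row in time $O(n)$, answer, and make the row listed.

We charge each full scan to the $\Lambda$ deleted columns. Between two flushes a column is reserved by at most one row, and a deleted column is never reserved again. So no column is charged twice, and there are at most $n/\Lambda$ full scans. They cost $O(n^2/\Lambda)$ in total. This cost and those of the phases are assigned to the creation of $V$. ∎

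### C.3 From Matrix-Vector Multiplication to Evaluation

**Lemma C.2 (Faster search).** *Consider code of size $N$, and let $\Lambda$ be admissible for $\lfloor\sqrt N\rfloor$. At an additive cost of $\tilde O(N^{1.1})$, the operations `New`, look-up, and `Next` can be supported in amortized time $\tilde O(\sqrt N/\Lambda^{1/4})$.*

*Proof.* Let $B$ be the largest power of two not exceeding $\sqrt N/\Lambda^{1/4}$, and let $n:=\lceil4N/B\rceil$. Then $\Lambda$ is admissible for $n$, and

$$n^2/\Lambda=O(B^2),\qquad n/\Lambda=O(B),\qquad n^{2.05}=O(N^{1.1}).$$

We use the keys and bindings of Appendix B. Environments are stored in persistent search trees, which give look-ups and ancestors at a given depth in time $O(\log N)$.

*The matrix.* Pad the range of positions to a power of two. A dyadic interval is *long* if its length is at least $B$. A key is *heavy* if it occurs at least $B$ times, and *light* otherwise. There are at most $n$ long intervals and at most $n$ heavy keys. Let $M$ record which heavy keys (columns) occur in which long intervals (rows), and apply Lemma C.1 to $M$. A light key occurs in $O(B\log N)$ long intervals.

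*Segments.* Instances form a tree under the parent relation, of depth at most $N$. Let $\ell\ge B$ be a power of two. A *segment* of length $\ell$ consists of the instances of one branch whose depths lie in an interval $(i\ell,(i+1)\ell]$.

We *build* a segment when its lowest instance first acquires a descendant $\ell$ levels further down. Each `New` detects this with $O(\log N)$ ancestor searches. The paths of $\ell$ instances that trigger distinct segments of length $\ell$ are disjoint. So at most $m/\ell$ such segments are built, and the total length of all built segments is $O(m\log N)$.

Let $a$ have depth $d$, and put $e_\ell:=\max(0,\ell(\lfloor d/\ell\rfloor-1))$. On the branch of $a$, all the segments of length $\ell$ down to depth $e_\ell$ have been built. Moreover, $d-e_B<2B$, and $e_\ell-e_{2\ell}\in\{0,\ell,2\ell\}$. Hence the instances in $\mathrm{env}(a)$ split into fewer than $2B$ *recent* ones and $O(\log N)$ built segments.

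*Data of a segment.* The bindings of a segment have distinct keys. A built segment stores:

- the set of heavy keys of its live bindings, as a set $V$ of Lemma C.1;
- for each long interval, the number of its live bindings whose key is light and occurs in the interval.

Building a segment of length $\ell$ costs $\tilde O(n^2/\Lambda+\ell B)=\tilde O(\ell B)$.

A binding of $c$ can die only when $\mathrm{val}(c)$ is written or marked. To detect the second event, each abstraction record lists the instances of which it is the value. Each binding lists the built segments that contain it, and updates each of them when it dies, in time $\tilde O(B)$. Building and updating therefore cost $\tilde O(mB)$ in total.

*Next.* We first decide, in amortized time $\tilde O(B)$, whether a dyadic interval inside $[p,q]$ contains a head that is active in $a$. If the interval is not long, we examine all its positions. If it is long, we make three checks:

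- we read a precomputed flag for applied abstractions;
- for each live binding of a recent instance, we do a binary search among the occurrences of its key;
- for each of the $O(\log N)$ segments, we read the counter of the interval and query its row in $V$.

Now split $[p,q]$ into $O(\log N)$ dyadic intervals, find the first that contains an active head, and descend into it by halving. This computes `Next` with $O(\log N)$ such decisions. ∎

For the finitely many sizes with no admissible $\Lambda$, we use the structure of Appendix B instead.

*Proof of Theorem 5.3, $1\Rightarrow2$.* If the OMv hypothesis is false, we can take $\sigma(w)=w^\varepsilon$ for some $0<\varepsilon\le1$. Lemma C.2 then gives amortized time $\tilde O(N^{1/2-\delta})$ for some $0<\delta\le0.1$.

As in Proposition 5.1, use one structure for $f$ throughout the session, and a separate one for each $u_i$. By Propositions 4.1 and 4.2, the traces are computed in total time

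$$\tilde O\Big(|f|^{1.1}+\sum_i\big(|u_i|^{1.1}+m_i|f|^{1/2-\delta}\big)\Big).$$

Since $|u_i|\le|f|$, this is within the stated bound. ∎

*Proof of Corollary 5.4.* By [13], we can take $\sigma(w)=2^{\varepsilon\sqrt{\log w}}$ for some $\varepsilon>0$. Apply Lemma C.2 with $\Lambda=2^{\Omega((\log N)^{1/4})}$, and conclude by Propositions 4.1 and 4.2. ∎
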